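\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}

\title{The construction problem for Dolbeault bicomplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

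\begin{abstract}
Up to acyclic summands, the Dolbeault bicomplex of a compact complex $n$-fold is described by a collection of zigzag multiplicities, whose number grows like $n^3$. We show that all but $O(n)$ of them can be prescribed simultaneously, modulo any odd integer, on a connected manifold. In particular, they satisfy no polynomial relation beyond their symmetries. Some exceptions are unavoidable: we find a polynomial relation that holds on all connected compact complex threefolds and does not follow from the known relations. This answers the polynomial part of a question of Stelzig in the negative.
\end{abstract}

\maketitle

\section{Introduction}

We study which bicomplexes occur, up to acyclic summands, as the Dolbeault bicomplex $A_X$ of a connected compact complex manifold $X$ of a given dimension $n$.

Extending~\cite{celw}, Fu, Guan, Livernet and Whitehouse~\cite{fglw} give bicomplexes and multicomplexes a model structure for each $r\geq 0$. Its weak equivalences are the maps inducing an isomorphism on the page $E_{r+1}$. The comparison of such structures is now well understood~\cite{bro,hu}. One of their purposes is to provide homotopy types for complex manifolds~\cite{clw}, and this raises the question of which homotopy types are geometric.

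Over $\C$ the question is numerical. A bounded bicomplex is a direct sum of squares and zigzags~\cite{kq,st21}. The multiplicities of the zigzags in $A_X$ determine its homotopy type for every $r$. They also determine the Betti, Hodge, Bott--Chern and Aeppli numbers of $X$ and all pages of its Fr\"olicher spectral sequence. For $n\geq3$ the known relations among them come from conjugation, Serre duality, connectedness and a restriction at the corners of the square $[0,n]^2$. Stelzig asks whether every universal linear, or polynomial, relation follows from the known ones~\cite[Question 2.9]{st25}. We address the polynomial question.

For K\"ahler manifolds the multiplicities are just the Hodge numbers. Kotschick and Schreieder determined their linear relations~\cite{ks}. Paulsen and Schreieder showed that they can be prescribed modulo any integer, so that there are no further polynomial relations~\cite{ps}. For general complex manifolds, Stelzig settled the linear question for Hodge, Betti and Chern numbers, and for all multiplicities when $n\leq3$ up to one possible relation~\cite{st22}. Linear statements can be proved with one example for each generator. Polynomial statements are different in nature, because all the invariants must vary independently on one connected manifold, and complex manifolds have no connected sum.
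\medskip

There are two main results. The first, Theorem~\ref{T:main}, is a construction theorem. Leave aside the zigzags that meet a corner, and those of length greater than one that meet total degree $1$ or $2n-1$. For $n\geq 7$ and $m$ odd, \emph{the multiplicities of all remaining zigzags in the band $|p-q|\leq n-5$ can be prescribed arbitrarily modulo $m$ on a connected $n$-fold}, subject only to conjugation and duality. Only $O(n)$ zigzags are left out. A variant, valid for all $n\geq3$, replaces the band by a condition on the edges of the square.

The second, Theorem~\ref{T:relation}, shows that the full analogue of the theorem of Paulsen and Schreieder is false. Write $p_g=\dim E_\infty^{3,0}$ and $\ell=\dim E_\infty^{0,1}-\dim E_\infty^{1,0}$ for the Fr\"olicher spectral sequence of a connected compact complex threefold. Each of these numbers is a zigzag multiplicity and each is unbounded, but
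\[
 p_g(p_g-1)\,\ell(\ell-1)(\ell-2)(\ell-3)(\ell-4)=0.
\]
So Stelzig's polynomial question has a negative answer, while the expected independence holds away from the corners. We do not decide whether unexpected relations exist when $n\geq4$.
\medskip

The manifolds of Theorem~\ref{T:main} are blow-ups of finite quotients of torus bundles. The key point is that cup product on a surface can be made to encode any finite collection of zigzags, and that it does so additively. Several ingredients come from earlier work. Bigalke and Rollenske built a long zigzag on a torus bundle using auxiliary ``counting variables''~\cite{br}; see also~\cite{kas}. The use of finite groups to select bidegrees follows Schreieder~\cite{sch}, the surfaces come from Serre's construction~\cite{serre}, and Lemma~\ref{L:inner} adapts the blow-ups of~\cite{ps}. The relation for threefolds rests on the classical method for studying fibres of algebraic reductions~\cite[\S12]{ueno}.

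Section~\ref{S:prelim} recalls the structure theory of bicomplexes. Section~\ref{S:relation} proves the relation for threefolds. Section~\ref{S:model} gives a finite model for our torus bundles, which Section~\ref{S:construct} uses to prove the construction theorem. Section~\ref{S:examples} contains consequences and examples.

\section{Notations and preliminaries}\label{S:prelim}

Bicomplexes are bounded and defined over $\C$. Their differentials $\partial$ and $\db$ anticommute and have bidegrees $(1,0)$ and $(0,1)$.

\begin{defn}
A \emph{zigzag} is either a single point of $\Z^2$, called a \emph{dot}, or a finite path of at least two distinct points lying in two adjacent total degrees $d$ and $d+1$, with consecutive points differing by $\pm(1,0)$ or $\pm(0,1)$. In the second case the points of total degree $d$ are its \emph{sources} and the others are its \emph{sinks}. A dot has neither sources nor sinks. The \emph{degree} of a zigzag is the least total degree of its points.
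\end{defn}

We identify a zigzag with the bicomplex that has a copy of $\C$ at each point and isomorphisms between adjacent points. A \emph{square} is a bicomplex with basis $x,\partial x,\db x,\partial\db x$, and its degree is that of $x$. A morphism is an \emph{$E_1$-isomorphism} if it induces isomorphisms on both $\partial$-cohomology and $\db$-cohomology.

\begin{thm}[\cite{kq,st21}]\label{T:structure}
Every bicomplex $A$ is a direct sum of squares and zigzags, with uniquely determined multiplicities. An $E_1$-isomorphism preserves the multiplicity $\mult_Z(A)$ of every zigzag $Z$. The rank of $d_r\colon E_r^{p,q}\to E_r^{p+r,q-r+1}$ is the multiplicity of the zigzag running from the source $(p,q)$ to the sink $(p+r,q-r+1)$. The zigzags of odd length have as multiplicities the dimensions of the spaces $\gr_F^p\gr_{\bar F}^qH^d(A)$.
\end{thm}

Here $F$ and $\bar F$ are the filtrations by columns and by rows. We write $[A]$ for the function $Z\mapsto\mult_Z(A)$, and $[X]=[A_X]$. Squares and zigzags are generated by their elements of lowest degree, so we have the following.

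\begin{lemma}\label{L:low}
In any decomposition of $A$ into squares and zigzags, the summands of degree at most $d$ add up to the subcomplex generated by the elements of total degree at most $d$. \qed
\end{lemma}

\begin{rem}
Put $A^{p,q}$ in bidegree $(-p,q)$ and set $d_0=\db$, $d_1=(-1)^q\partial$. This gives a bicomplex in the sense of~\cite{fglw}. The zigzag recording $d_r$ becomes the staircase $\mathcal{ZW}^2_r$ that represents the witness $r$-cycles there.
\end{rem}

Let $X$ be a connected compact complex $n$-fold. The function $[X]$ is finite and satisfies the following relations~\cite{st21,st25}.
\begin{enumerate}
\item[(K1)] It is \emph{symmetric}, that is, invariant under conjugation $(p,q)\mapsto(q,p)$ and duality $(p,q)\mapsto(n-p,n-q)$.
\item[(K2)] It is supported on zigzags in $[0,n]^2$, and among the zigzags meeting a corner of this square only dots occur.
\item[(K3)] The dot $(0,0)$ has multiplicity one.
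\end{enumerate}
For $n\geq3$, let $\mathbb A_n$ be the complex affine space of functions satisfying (K1)--(K3), and let $V_n\subseteq\mathbb A_n$ be the Zariski closure of the set of all $[X]$. Stelzig's polynomial question asks whether $V_n=\mathbb A_n$.

\section{A polynomial relation for threefolds}\label{S:relation}

For a connected compact complex manifold $X$, the space $F^1H^1(X)$ is the space of closed holomorphic $1$-forms. It meets its conjugate trivially, since pluriharmonic functions on $X$ are constant. Set
\[
 \ell(X)=\dim H^1(X,\C)/(F^1+\bar F^1)=\dim E_\infty^{0,1}-\dim E_\infty^{1,0}.
\]
This is the multiplicity of the zigzag with sources $(1,0)$, $(0,1)$ and sink $(1,1)$. It is a bimeromorphic invariant, as both $b_1$ and the space of closed holomorphic $1$-forms are.

\begin{lemma}\label{L:fibre}
Let $f\colon X\to B$ be a surjective holomorphic map with connected fibres onto a projective manifold, and let $X_b$ be a general fibre. Then $\ell(X)\leq b_1(X_b)$.
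\end{lemma}

\begin{proof}
Choose a divisor $D\subset B$ such that $f$ is a submersion over $B^\circ=B\setminus D$, and put $X^\circ=f^{-1}(B^\circ)$. Suppose that $\xi\in H^1(X,\C)$ vanishes on $X_b$. By the homotopy sequence of the fibration, $\xi|_{X^\circ}=f^*\eta$ for some $\eta\in H^1(B^\circ,\C)$.

Each component $D_i$ of $D$ is dominated by a component of $f^{-1}(D)$. A small loop around the latter is trivial in $X$, and its image is homologous to a positive multiple of a small loop around $D_i$. So $\eta$ vanishes on all such loops and extends to $B$. Since $H^1(X)\to H^1(X^\circ)$ is injective, we get $\xi\in f^*H^1(B)$. Hodge theory on $B$ gives $f^*H^1(B)\subseteq F^1+\bar F^1$, and the result follows.
\end{proof}

Let $a(X)$ denote the algebraic dimension of $X$.

\begin{prop}\label{P:bound}
If $a(X)\geq\dim X-2$, then $\ell(X)\leq4$.
\end{prop}

\begin{proof}
After a modification of $X$ there is an algebraic reduction $f\colon X\to B$ \cite[\S3]{ueno}. This is a map as in Lemma~\ref{L:fibre}, with $\dim B=a(X)$, such that every meromorphic function on $X$ comes from $B$. It is enough to show that $b_1(X_b)\leq4$.

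Let $g=\dim H^0(X_b,\Omega^1)$. By Grauert's theorems, $f_*\Omega^1_{X/B}$ is coherent with general fibre $H^0(X_b,\Omega^1)$. So for a sufficiently ample line bundle $L$ on $B$ there are sections $s_1,\dots,s_g$ of $\Omega^1_{X/B}\otimes f^*L$ that restrict to a basis of $H^0(X_b,\Omega^1)$ for general $b$.

We claim that these sections are pointwise independent at a general point of $X$. Otherwise some $s_i$ is locally a combination, with meromorphic coefficients, of a maximal generically independent subfamily. The coefficients are unique, so they are global meromorphic functions on $X$. They are therefore constant on general fibres, which contradicts the choice of the $s_i$. This proves the claim, and hence $g\leq\dim X_b\leq2$.

If $X_b$ is a point or a curve, then $b_1(X_b)\leq 2$. If it is a surface, we use three results of Kodaira~\cite[Chapter IV, \S2]{bhpv}: holomorphic $1$-forms are closed; $b_1(X_b)$ equals $2g$ or $2g+1$; and if $b_1(X_b)$ is odd, the intersection form is negative definite on real $(1,1)$-classes. Only the case $g=2$ remains. Then $i(s_1\wedge\bar s_1+s_2\wedge\bar s_2)$ is a closed real $(1,1)$-form on $X_b$ with positive square, so $b_1(X_b)=4$.
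\end{proof}

\begin{thm}\label{T:relation}
Let $X$ be a connected compact complex threefold, and write $p_g=h^{3,0}(X)$ and $\ell=\ell(X)$. Then
\[
 p_g(p_g-1)\,\ell(\ell-1)(\ell-2)(\ell-3)(\ell-4)=0.
\]
In particular, $V_3\neq\mathbb A_3$.
\end{thm}

\begin{proof}
If $p_g\geq2$, the quotient of two independent holomorphic $3$-forms is a non-constant meromorphic function. Thus $a(X)\geq1$, and Proposition~\ref{P:bound} applies. By (K2), $p_g$ is the multiplicity of the dot $(3,0)$. So $p_g$ and $\ell$ are two different coordinates on $\mathbb A_3$, and the polynomial does not vanish identically there.
\end{proof}

\section{A finite model for torus bundles over surfaces}\label{S:model}

\subsection{Two settings}

Let $\zeta=e^{2\pi i/6}$ and $E=\C/\Z[\zeta]$. We treat two settings in parallel. In each we define a bigraded exterior algebra $\Lambda$, on generators of bidegree $(1,0)$ and their conjugates, with a differential $d_\Lambda$.
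\begin{enumerate}
\item[(I)] Here $n\geq3$, $k=n-2$ and $J=\{1,\dots,k\}$. The generators are the $\phi_j$ for $j\in J$, and $d_\Lambda=0$.
\item[(II)] Here $n\geq7$, $k=n-5$ and $J=\{0,\dots,k\}$. The generators are the $\phi_j$ for $j\in J$, together with $w_1$ and $w_2$. We set $d_\Lambda\phi_0=w_1w_2$ and $d_\Lambda\bar\phi_0=\bar w_1\bar w_2$, and the other generators are closed.
\end{enumerate}
Let $G$ be a product of copies of the group of sixth roots of unity. Its coordinate characters are $\theta,\chi_1,\dots,\chi_k$, together with $\eta_1,\eta_2$ in setting (II). We let $G$ act on $\phi_j$ by $\chi_j$ for $j\geq1$, on $w_i$ by $\eta_i$, and on $\phi_0$ by $\eta_1\eta_2$. No character occurring in $\Lambda$ involves $\theta$.

\subsection{The base surface}

\begin{prop}\label{P:surface}
Let $m\geq1$, and let $\rho_1,\dots,\rho_N$ be characters of $G$, with $N\geq2$. There is a smooth connected projective surface $S$ with a free action of $G$ and the following properties.
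\begin{enumerate}
\item The space $H^{1,0}(S)$ has a basis $u_1,\dots,u_N$ with periods in $\Z[\zeta]$, where $u_i$ has character $\rho_i$. We call the classes $u_i$ and $\bar u_i$ \emph{letters}.
\item The integral $\int_Su_i\bar u_iu_j\bar u_j$ is the same non-zero constant for all $i\neq j$. A product of four letters vanishes unless it has this form up to order.
\item For each character $\rho$, the multiplicities $h_\rho^{p,q}$ of $\rho$ in $H^{p,q}(S)$ satisfy
\[
 h^{2,0}_\rho\equiv h^{1,0}_\rho-h^{0,0}_\rho,\qquad
 h^{1,1}_\rho\equiv h^{1,0}_\rho+h^{0,1}_\rho,\qquad
 h^{0,2}_\rho\equiv h^{0,1}_\rho-h^{0,0}_\rho \pmod m.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ act diagonally on $E^N$ through the $\rho_i$, and let $h$ be the class of the product polarization. Let $\PP$ be the projective space of three copies of the regular representation, with hyperplane class $h'$. The locus in $W=E^N\times\PP$ where the action is not free has codimension at least three. Choose a very ample line bundle $L$ on $W/G$ whose pull-back has class a positive combination of $h$ and $h'$. Put $e=12m|G|$, and let $S\subset W$ be the preimage of a general two-dimensional complete intersection of members of $|L^e|$.

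By Bertini's theorem, $S$ is smooth and the action on it is free. By the Lefschetz theorem, $S$ is connected and $H^1(S)=H^1(E^N)$. The coordinate forms give (1). For $\alpha\in H^4(E^N)$, the integral $\int_S\alpha$ is a fixed positive multiple of $\int_{E^N}\alpha h^{N-2}$, which gives (2).

The Chern classes of $S$ are restrictions of integral classes on $W$, and the class of $S$ is divisible by $e$. So each $\chi(S,\Omega^p)$ is divisible by $m|G|$. Riemann--Roch for flat line bundles on $S/G$ gives
\[
 \sum_q(-1)^qh_\rho^{p,q}=\chi(S,\Omega^p)/|G|\equiv0\pmod m.
\]
Combining this with the hard Lefschetz theorem, we obtain (3).
\end{proof}

For a letter $v$, put $v^\sharp=u_i\bar u_iv\in H^3(S)$, where $u_i\neq v,\bar v$. By (2) and Poincar\'e duality, $v^\sharp$ is independent of $i$, and these classes form a basis of $H^3(S)$. Moreover, a product of three letters vanishes unless two of them are conjugate.

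\subsection{The model}

For $j\in J$, let $\gamma_j\in H^2(S,\Q(\zeta))$ be a class with the same character as $\phi_j$ and with no component of type $(0,2)$. Write $\gamma_j=\sigma_j+\kappa_j$, where $\sigma_j$ has type $(2,0)$ and $\kappa_j$ has type $(1,1)$. Let $\iota_j$ and $\bar\iota_j$ be the odd derivations that delete $\phi_j$ and $\bar\phi_j$ respectively. We consider the finite-dimensional bicomplex
\[
 K=(H^*(S)\otimes\Lambda)^G,\qquad d=d_\Lambda+\sum_{j\in J}(\gamma_j\iota_j+\bar\gamma_j\bar\iota_j).
\]

\begin{prop}\label{P:model}
There is a connected compact complex $n$-fold $X$ with $[X]=[K]$.
\end{prop}

\begin{proof}
Put $Y=S$ in setting (I). In setting (II) put $Y=S\times E^2$, and regard $w_1,w_2$ as the coordinate forms of $E^2$. The action of $G$ on $Y$ is free. Let $G$ act on $T=E^J$ through the characters of the $\phi_j$. This gives a family of tori over $Y/G$, with a local system of lattices.

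The classes $c_j=\gamma_j+d_\Lambda\phi_j$ define a rational class of degree two with coefficients in this local system, and they have no $(0,2)$-part. By the exponential sequence of the family, a multiple of this class is the Chern class of a holomorphic torsor $X\to Y/G$. Thus $X=\tilde X/G$ for a principal $T$-bundle $\tilde X\to Y$. The manifold $X$ is connected of dimension $n$.

Fix a $G$-invariant K\"ahler metric on $S$ and represent the $\gamma_j$ by harmonic forms. On $Y$, an exact $2$-form with no $(0,2)$-part is the differential of a $(1,0)$-form. So after rescaling, correcting and averaging a connection of type $(1,0)$, we may realize the $\phi_j$ as $(1,0)$-forms on $\tilde X$ with the prescribed characters and with $d\phi_j=c_j$. We obtain a $G$-equivariant inclusion
\[
 A_S\otimes\Lambda\subset A_{\tilde X}.
\]
It is an $E_1$-isomorphism (cf.~\cite{hofer}). Indeed, the compact torus $T$ acts holomorphically, hence trivially, on Dolbeault cohomology, so $T$-invariant forms compute it. Filtering these by the number of factors $\phi_j,\bar\phi_j$ reduces the claim to the K\"unneth formula for $Y$. Conjugation then gives the statement for $\partial$.

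It remains to replace $A_S$ by its cohomology, keeping both differentials. On $A_S\otimes\Lambda$ we have $\partial=\partial_S+a+\partial_\Lambda$ and $\db=\db_S+b+\db_\Lambda$, where
\[
 a=\sum_j(\sigma_j\iota_j+\bar\kappa_j\bar\iota_j),\qquad
 b=\sum_j(\kappa_j\iota_j+\bar\sigma_j\bar\iota_j).
\]
These six operators square to zero and anticommute in pairs. Hodge theory gives a $G$-invariant decomposition
\[
 A_S=\Hh\oplus P\oplus\partial_SP\oplus\db_SP\oplus\partial_S\db_SP,
\]
where $\Hh$ is the space of harmonic forms, $P$ is the image of $\partial_S^*\db_S^*$, and $\partial_S\db_S$ is injective on $P$. Set $\partial'=\partial_S+a$, $\db'=\db_S+b$ and $R=P\otimes\Lambda$, and let
\[
 Q=R+\partial'R+\db'R+\partial'\db'R.
\]
The space $R$ is stable under $\partial_\Lambda$ and $\db_\Lambda$, so $Q$ is a sub-bicomplex. Filter by the number of factors $\phi_j,\bar\phi_j$, which is lowered by $a,b,\partial_\Lambda,\db_\Lambda$. Looking at leading terms shows that $Q$ is a vector space complement to $\Hh\otimes\Lambda$, and that it is acyclic for both $\partial$ and $\db$. So the projection onto the quotient by $Q$ is an $E_1$-isomorphism.

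We compute the induced differentials on $\Hh\otimes\Lambda$. Let $P^i$ denote the $i$-forms in $P$. For $x\in P^i\otimes\Lambda$ we have
\[
 \partial'\db'x=\partial_S\db_Sx+\partial_Sbx-\db_Sax+abx.
\]
If $i=2$, the last three terms vanish because $S$ is a surface. Hence $\partial_S\db_SP^2\otimes\Lambda\subset Q$. If $i=1$, the last term vanishes and the two before it have exact $4$-forms as coefficients. Such forms lie in $\partial_S\db_SP^2$, so $\partial_S\db_SP^1\otimes\Lambda\subset Q$ as well.

Now multiply a harmonic $i$-form of pure type by one of $\sigma_j,\kappa_j,\bar\sigma_j,\bar\kappa_j$. The product is harmonic if $i=0$ and zero if $i\geq3$. If $i=1$ or $2$, it differs from a harmonic form by an element of $\partial_S\db_SP^i$. So the induced differentials are given by cup product. All these maps are equivariant, and taking $G$-invariants completes the proof.
\end{proof}

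\section{Prescribing multiplicities modulo an integer}\label{S:construct}

\begin{defn}\label{D:sets}
Let $\Zz_n$ be the set of zigzags in $[0,n]^2$ that meet no corner, and that either are dots or avoid the total degrees $1$ and $2n-1$. We define two subsets.
\begin{enumerate}
\item[(I)] $\Zz_n^{\mathrm I}$ consists of those with no sink on the edges $p=0$ and $q=0$, and no source on the edges $p=n$ and $q=n$.
\item[(II)] $\Zz_n^{\mathrm{II}}$ consists of those contained in the band $|p-q|\leq n-5$.
\end{enumerate}
\end{defn}

Both subsets are stable under conjugation and duality.

\begin{thm}\label{T:main}
Let $\Zz=\Zz_n^{\mathrm I}$ with $n\geq3$, or let $\Zz=\Zz_n^{\mathrm{II}}$ with $n\geq7$. For every odd $m\geq 1$ and every symmetric function $\mu\colon\Zz\to\Z/m$, there is a connected compact complex manifold $X$ of dimension $n$ such that
\[
 \mult_Z(A_X)\equiv\mu(Z)\pmod m\qquad\text{for all }Z\in\Zz.
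\]
\end{thm}

We work in setting (I) or (II) accordingly. By symmetry, it is enough to control three kinds of zigzag in $\Zz$:
\begin{itemize}
\item those that are not dots and have degree $d$ with $2\leq d\leq n-1$;
\item the \emph{outer dots} $(e,0)$, for which $1\leq e\leq k+1$;
\item the \emph{inner dots}, which lie in $[1,n-1]^2$.
\end{itemize}

\subsection{Blocks}

To each zigzag $Z$ of the first two kinds we attach a \emph{block}. It consists of some new letters, with prescribed types and characters, and some terms to be added to the classes $\gamma_j$. Different letters of a block are never equal or conjugate.

The block of an outer dot $(e,0)$ has one holomorphic letter, whose character is inverse to that of $\phi_1\cdots\phi_{e-1}$. It has no terms.

Now let $Z$ be of the first kind, of degree $d$. Suppose first that $d\leq k+1$, which always holds in setting (I). Put
\[
 \Phi_p=\phi_1\cdots\phi_p\,\bar\phi_{p+1}\cdots\bar\phi_{d-1},\qquad
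 \Psi_p=\phi_1\cdots\phi_{p-1}\,\bar\phi_{p+1}\cdots\bar\phi_{d-1}.
\]
To each point $z$ of $Z$, other than the possible sinks $(d+1,0)$ and $(0,d+1)$, we assign a letter $v_z$ and a monomial $\lambda_z\in\Lambda$ as follows.
\[
\begin{array}{l|c|c}
 z&\text{type of }v_z&\lambda_z\\ \hline
 \text{source }(p,d-p),\ 0\leq p\leq d-1&(0,1)&\Phi_p\\
 \text{source }(d,0)&(1,0)&\Phi_{d-1}\\
 \text{sink }(p,d+1-p),\ 1\leq p\leq d-1&(0,1)&\Psi_p\\
 \text{sink }(d,1)&(1,0)&\Psi_{d-1}
\end{array}
\]
There are two modifications, which arise only in setting (II). If $Z$ contains $(d+1,0)$, the monomial at $(d,0)$ is replaced by $\phi_0\Psi_{d-1}$. If $Z$ contains $(0,d+1)$, the monomial at $(0,d)$ is replaced by $\bar\phi_0\Psi_1$. We call the sources so modified \emph{special}.

Suppose next that we are in setting (II) and that $d$ is $n-3$, $n-2$ or $n-1$. In these three cases put
\[
 \beta=w_1\bar w_2,\qquad \beta=w_1\bar w_2,\qquad \beta=\phi_0w_1\bar w_2
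\]
respectively, so that $d_\Lambda\beta=0$. Translate $Z$ by minus the bidegree of $\beta$. The resulting zigzag $Z'$ has degree $d'=n-5$, $n-4$ or $n-4$ respectively, so $2\leq d'\leq k+1$. The band condition gives $|p-q|\leq d'$ on $Z'$. Hence $Z'$ lies in the first quadrant and has no sink on an axis. We use the assignment for $Z'$ and multiply each monomial by $\beta$.

In all cases we give $v_z$ the character inverse to that of $\lambda_z$. Then the invariant element
\[
 x_z=\begin{cases}v_z\lambda_z&\text{if $z$ is a source,}\\ v_z^\sharp\lambda_z&\text{if $z$ is a sink}\end{cases}
\]
has bidegree $z$.

Let $z$ be a source and let $z'$ be an adjacent sink that carries a letter. By inspection, $\lambda_{z'}$ is obtained from $\lambda_z$ by deleting a single factor $\psi$, equal to some $\phi_j$ or $\bar\phi_j$. We add the term $\bar v_zv_{z'}$ to $d\psi$. That is, we add it to $\gamma_j$ if $\psi=\phi_j$, and we add its conjugate to $\gamma_j$ if $\psi=\bar\phi_j$. The term has the same character as $\psi$. Its bidegree is that of $\psi$ plus $z'-z$, and $z'-z$ is $(1,0)$ or $(0,1)$. So no term of type $(0,2)$ is added to $\gamma_j$.

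\subsection{Adding blocks}

Take a finite list of blocks, with repetitions allowed and with fresh letters for each entry. Each $\gamma_j$ is then a sum of products of two letters.

We add to the $\gamma_j$ some further terms $uv$ and $u\bar v$, each in two fresh holomorphic letters. Here $u$ has character $\theta$, and the character of $v$ is chosen so that the term has the character of $\phi_j$. We call these letters and their conjugates \emph{idle}. We add enough such terms that all the $\sigma_j$ and $\kappa_j$ have the same positive number of terms.

Apply Proposition~\ref{P:surface} to the characters of all the holomorphic letters, including the conjugates of the antiholomorphic ones. Then Proposition~\ref{P:model} gives a manifold $X$ with $[X]=[K]$.

For a block $\mathsf b$, let $V$ be the span of its letters and $V^\sharp$ the span of the corresponding classes $v^\sharp$. Put
\[
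 M_{\mathsf b}=((V\oplus V^\sharp)\otimes\Lambda)^G.
\]
For a letter $v$, let $\Lambda(v)$ be the direct summand of $(\Lambda,d_\Lambda)$ whose character is inverse to that of $v$. Let $N_{\mathsf b}$ be the direct sum, over the letters $v$ of $\mathsf b$, of two translates of $\Lambda(v)$: one by $(1,1)$ and one by twice the bidegree of $v$.

\begin{lemma}\label{L:add}
Each $M_{\mathsf b}$ is a direct summand of $K$, and its isomorphism class depends only on $\mathsf b$. There is a function $c$ on zigzags, independent of the list of blocks, such that
\[
 [X]\equiv c+\sum_{\mathsf b}\Delta_{\mathsf b}\pmod m,\qquad
 \Delta_{\mathsf b}=[M_{\mathsf b}]+[\overline{M_{\mathsf b}}]+[N_{\mathsf b}]+[\overline{N_{\mathsf b}}].
\]
\end{lemma}

\begin{proof}
The bicomplex $K$ splits according to the parity of the degree in $H^*(S)$.

Consider the odd part. Multiplication by a term $\bar v_zv_{z'}$ sends $v_z$ to $\pm v_{z'}^\sharp$, sends $\bar v_{z'}$ to $\pm\bar v_z^\sharp$, and annihilates every other letter. The conjugate term sends $v_{z'}$ to $\pm v_z^\sharp$ and $\bar v_z$ to $\pm\bar v_{z'}^\sharp$, and annihilates the others. So the terms of a block map $V$ to $V^\sharp$ and $\bar V$ to $\bar V^\sharp$, and they annihilate the letters of the other blocks. Terms in idle letters annihilate all letters of blocks. The idle letters give no invariants, because their characters involve $\theta$. Thus the odd part is $\bigoplus_{\mathsf b}(M_{\mathsf b}\oplus\overline{M_{\mathsf b}})$.

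Consider the even part. Let $H_0\subset H^2(S)$ be spanned by the classes $\sigma_j,\kappa_j,\bar\sigma_j,\bar\kappa_j$. No two terms of the $\gamma_j$ are proportional, and none is proportional to the conjugate of a term. By Proposition~\ref{P:surface}(2), the only non-zero products among the spanning classes are $\sigma_j\bar\sigma_j$ and $\kappa_j\bar\kappa_j$. Since the numbers of terms agree, there is a single non-zero class $\omega\in H^4(S)$ with
\[
 \kappa_j\bar\kappa_j=-\sigma_j\bar\sigma_j=\omega\qquad\text{for all }j.
\]
In particular, the spanning classes form a basis of $H_0$, and $H^2(S)=H_0\oplus H_0^\perp$. The summand $((H^0(S)\oplus H_0\oplus H^4(S))\otimes\Lambda)^G$ of $K$ is therefore independent of the list, up to isomorphism.

On the remaining summand $(H_0^\perp\otimes\Lambda)^G$ the differential is $d_\Lambda$. Its zigzag multiplicities depend linearly on the multiplicities of the characters in the Hodge components of $H_0^\perp$. By Proposition~\ref{P:surface}(3), modulo $m$ these consist of a constant part and, for each letter $v$, two copies of the character of $v$: one in bidegree $(1,1)$ and one in twice the bidegree of $v$. The idle letters again contribute nothing. The others contribute $[N_{\mathsf b}]+[\overline{N_{\mathsf b}}]$.
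\end{proof}

Next we find the lowest terms of $\Delta_{\mathsf b}$.

\begin{lemma}\label{L:leading}
Let $\mathsf b$ be the block of $Z$.
\begin{enumerate}
\item If $Z$ has degree $d$ and is not a dot, then $\Delta_{\mathsf b}-[Z]-[\bar Z]$ involves only dots of degree at least $d-1$ and other zigzags of degree at least $d+1$.
\item If $Z$ is the dot $(e,0)$, then $\Delta_{\mathsf b}-[Z]-[\bar Z]$ involves only dots of degree at least $e+1$ and other zigzags of degree at least $e+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first list the monomials of $\Lambda$ having the same character as $\lambda_z$. For each generator, define its \emph{net exponent} in a monomial to be its exponent minus that of its conjugate. This lies in $\{-1,0,1\}$. The character determines the net exponents of $\phi_1,\dots,\phi_k$. In setting (II) it determines the triple of net exponents of $(\phi_0,w_1,w_2)$ up to multiples of $(1,-1,-1)$, since the integers $-2,\dots,2$ are distinct modulo $6$.

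Up to conjugation, the triples that occur in the $\lambda_z$ are
\[
 (0,0,0),\qquad(0,1,-1),\qquad(1,1,-1),\qquad(1,0,0).
\]
For the first, the alternatives $\pm(1,-1,-1)$ raise the degree by three. The second and third have no alternative. For the fourth, which occurs at special sources, the only alternative is $(0,1,1)$. With the net exponents fixed, a monomial can only be enlarged by pairs of conjugate generators. This proves:
\begin{itemize}
\item[$(*)$] Apart from $\lambda_z$, the monomials in $\Lambda(v_z)$ have degree at least $\deg\lambda_z+2$. The only exception is at a special source, where there is also the monomial $\pm d_\Lambda\lambda_z$, of degree $\deg\lambda_z+1$.
\end{itemize}
We also have $d_\Lambda\lambda_z=0$ unless $z$ is a special source.

We prove (1). The monomial $\lambda_z$ has degree $d-1$ at a source and $d-2$ at a sink. By $(*)$, the part of $M_{\mathsf b}$ of total degree at most $d$ has the following basis:
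\begin{itemize}
\item the elements $v_z\lambda_z$ for sinks $z$, in degree $d-1$;
\item the elements $x_z$ for sources $z$, in degree $d$.
\end{itemize}
The former are closed. Indeed, $d_\Lambda\lambda_z=0$, and the rest of the differential lands in the part involving $V^\sharp$, which vanishes in degree $d$.

Let $z$ be a source. The only terms that act on $v_z$ are the $\bar v_zv_{z'}$, for adjacent sinks $z'$. Hence
\[
 dx_z=\sum_{z'}\pm x_{z'}-v_z\,d_\Lambda\lambda_z .
\]
The last term is non-zero exactly when $z$ is special, and it then supplies the sink $(d+1,0)$ or $(0,d+1)$. Each $x_{z'}$ is closed because $v_{z'}^\sharp\in H^3(S)$ and $d_\Lambda\lambda_{z'}=0$. The last term is then closed because $d^2=0$.

So the subcomplex of $M_{\mathsf b}$ generated in degrees at most $d$ is the direct sum of $Z$ and some dots of degree $d-1$. By Lemma~\ref{L:low}, all other summands of $M_{\mathsf b}$ have degree at least $d+1$. By $(*)$ again, $N_{\mathsf b}$ is a direct sum of dots of degree $d$ and a bicomplex concentrated in degrees at least $d+1$. This gives (1).

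For (2), the argument for $(*)$ applies equally to the closed monomial $\phi_1\cdots\phi_{e-1}$. It shows that $M_{\mathsf b}$ is the direct sum of the dot $(e,0)$ and a bicomplex in degrees at least $e+2$. Likewise $N_{\mathsf b}$ is the direct sum of two dots of degree $e+1$ and a bicomplex in degrees at least $e+3$.
\end{proof}

\subsection{Inner dots}

The next lemma is a local version of the argument in~\cite{ps}. We use the blow-up formula of~\cite{stb}: blowing up a submanifold $W$ of codimension $s$ adds to $[X]$ the translates of $[W]$ by $(i,i)$, for $1\leq i\leq s-1$.

\begin{lemma}\label{L:inner}
Let $X$ be a connected compact complex $n$-fold. By a sequence of blow-ups, one can add any symmetric function on the inner dots to $[X]$ modulo $m$, without changing any other multiplicity.
\end{lemma}

\begin{proof}
Consider sequences of blow-ups with smooth projective centres, all lying over one point of $X$. They add only inner dots, which we record as polynomials in $x$ and $y$. Such sequences can be performed independently at different points. So the increments obtainable from them form a subgroup $\Gamma$ modulo $m$.

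Put $\langle s\rangle=1+xy+\dots+(xy)^s$ and $\langle-1\rangle=0$. Suppose that a projective manifold $W$ of dimension at most $n-2$, with Hodge polynomial $h_W$, appears over the point after some such sequence. Comparing the sequence with and without a final blow-up of $W$ gives
\[
 xy\,h_W\,\langle n-2-\dim W\rangle\in\Gamma.
\]

Blow up the point. Let $Y_0$ be a point of the exceptional divisor $\PP^{n-1}$. For $1\leq j\leq n-2$, let $Y_j\subset\PP^{j+1}\subseteq\PP^{n-1}$ be a smooth hypersurface of degree $j+2$. The normal bundle of $Y_j$ in the blown-up manifold has a complete flag of subbundles. So after blowing up $Y_j$, we find a $\PP^s$-bundle over it for each $0\leq s\leq t$, where $t=n-2-j$. Hence $xy\,h_{Y_j}\langle s\rangle\langle t-s\rangle\in\Gamma$. Taking consecutive differences gives
\[
 h_{Y_j}\,(xy)^{s+1}\langle t-2s\rangle\in\Gamma\qquad\text{for }0\leq s\leq t/2.
\]
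This polynomial has no terms $x^py^q$ with $|p-q|>j$. Since $h^{j,0}(Y_j)=1$, its part on the diagonal $p-q=j$ is the indicator function of the segment $s+1\leq q\leq n-1-j-s$. These segments generate the functions on the inner dots of that diagonal which are invariant under its reflection. Descending induction on $j$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Give a zigzag of the first kind the weight $2d$, where $d$ is its degree. Give the outer dot $(e,0)$ the weight $2e+3$.

By Lemmas~\ref{L:add} and~\ref{L:leading}, adding the block of $Z$ to a list changes the multiplicity of $Z$ modulo $m$ by $1$, or by $2$ if $Z=\bar Z$. Apart from $Z$ and $\bar Z$, it affects no zigzag of the first two kinds whose weight is at most that of $Z$.

Run through these zigzags, up to conjugation, in order of increasing weight. Since $m$ is odd, adding between $0$ and $m-1$ copies of the block of $Z$ makes its multiplicity congruent to $\mu(Z)$. This does not disturb the earlier choices. At the end we have a connected $n$-fold which, by (K1), has the required multiplicities on all of $\Zz$ except possibly the inner dots. These are corrected by Lemma~\ref{L:inner}. \qed

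\section{Consequences and examples}\label{S:examples}

\begin{corollary}\label{C:poly}
Let $\Zz$ be as in Theorem~\ref{T:main}, and choose one zigzag from each of its orbits under conjugation and duality. No non-zero polynomial in their multiplicities vanishes on all connected compact complex $n$-folds. Consequently, $V_n$ has codimension $O(n)$ in $\mathbb A_n$, whose dimension grows like $n^3$.
\end{corollary}

\begin{proof}
By expanding the coefficients in a $\Q$-basis of $\C$, we may assume that the polynomial has integer coefficients. It takes a non-zero value at some integer point. Apply Theorem~\ref{T:main} to that point, with $m$ an odd prime not dividing the value.

A zigzag is determined by its degree and its two ends, so the number of zigzags in $[0,n]^2$ grows like $n^3$. The function $p-q$ is monotone along a zigzag. So a zigzag in the square that leaves the band has an end in a set of bounded size near $(n,0)$ or $(0,n)$, and there are $O(n)$ such zigzags. The number of other zigzags excluded from $\Zz_n^{\mathrm{II}}$ is bounded.
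\end{proof}

Setting (I) and Theorem~\ref{T:structure} give the following statement about the Fr\"olicher spectral sequence.

\begin{corollary}
Let $n\geq3$ and let $m$ be odd. The ranks of all the differentials
\[
 d_r\colon E_r^{p,q}\to E_r^{p+r,q-r+1},\qquad p\geq0,\quad 2\leq p+q\leq n-1,\quad 1\leq r\leq q,
\]
can be prescribed simultaneously modulo $m$ on a connected compact complex $n$-fold. \qed
\end{corollary}

\begin{exmp}
Take $n=3$ in setting (I), and let $Z$ be the staircase recording $d_2\colon E_2^{0,2}\to E_2^{2,1}$. Its block has letters $\bar u_0,\bar u_1$ at the sources $(0,2),(1,1)$, and letters $\bar u_2,u_3$ at the sinks $(1,2),(2,1)$. It contributes
\[
 \bar u_0u_2+u_1\bar u_2+u_1u_3
\]
to $\gamma_1$. Up to signs, the resulting differentials are
\[
 \partial(\bar u_0\bar\phi_1)=\bar u_2^\sharp=\db(\bar u_1\phi_1),\qquad\partial(\bar u_1\phi_1)=u_3^\sharp.
\]
\end{exmp}

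\begin{exmp}
The space $\mathbb A_3$ has dimension $17$. Its coordinates are five orbits of dots, six orbits of longer zigzags of degree one, and six orbits of longer zigzags of degree two. The set $\Zz_3^{\mathrm I}$ contains the last six and four of the orbits of dots. Hence
\[
 10\leq\dim V_3\leq16.
\]
Every polynomial relation on threefolds beyond (K1)--(K3) must involve $p_g$ or one of the six zigzags of degree one. The relation of Theorem~\ref{T:relation} involves both. It also shows that, for $m\geq7$, no connected threefold has $p_g\equiv2$ and $\ell\equiv5$ modulo $m$. So Theorem~\ref{T:main} cannot be extended to all the coordinates of $\mathbb A_3$.
\end{exmp}

\begin{exmp}
Neither invariant in Theorem~\ref{T:relation} is bounded, and the constant $4$ is optimal.

The twistor space of a conformally flat connected sum of $g$ copies of $S^1\times S^3$ has $b_1=g$. It has no non-zero holomorphic $1$-forms, because its cotangent bundle is negative on the twistor lines. So $\ell=g$.

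Now pull back the twistor fibration of a flat $4$-torus along a double cover $C\to\PP^1$, where $C$ has genus $g$ (see~\cite{som}). Let $L$ be the pull-back of $\Oo(1)$ to $C$. The resulting threefold has $b_1=2g+4$, and its relative cotangent bundle is the pull-back of $L^{-1}\oplus L^{-1}$. All its holomorphic $1$-forms therefore come from $C$, so $\ell=4$. On the other hand, $p_g=h^0(C,K_C\otimes L^{-2})\geq g-5$.
\end{exmp}

\begin{rem}
The numbers $p_g$ and $\ell$ depend only on the page $E_\infty$. So they are invariant under the weak equivalences of every $r$-model structure of~\cite{fglw}. Theorem~\ref{T:relation} thus restricts the geometric homotopy types at every stage $r$, and the restriction cannot be removed by passing to a later page.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bhpv} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

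\bibitem{br} L.~Bigalke and S.~Rollenske, Erratum to: The Fr\"olicher spectral sequence can be arbitrarily non-degenerate, \emph{Math. Ann.} 358 (2014); arXiv:0709.0481.

\bibitem{bro} J.~A.~Brotherston, A distributive lattice of model structures relating to spectral sequences, arXiv:2402.09893.

\bibitem{celw} J.~Cirici, D.~Egas Santander, M.~Livernet and S.~Whitehouse, Model category structures and spectral sequences, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 150 (2020).

\bibitem{clw} J.~Cirici, M.~Livernet and S.~Whitehouse, Model category structures on truncated multicomplexes for complex geometry, arXiv:2501.13509.

\bibitem{fglw} X.~Fu, A.~Guan, M.~Livernet and S.~Whitehouse, Model category structures on multicomplexes, \emph{Topology Appl.} 316 (2022).

\bibitem{hofer} T.~H\"ofer, Remarks on torus principal bundles, \emph{J. Math. Kyoto Univ.} 33 (1993).

\bibitem{hu} J.~Hu, Quillen equivalences for truncated multicomplexes, arXiv:2608.07227.

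\bibitem{kas} H.~Kasuya and J.~Stelzig, Complex non-K\"ahler manifolds that are cohomologically close to, or far from, being K\"ahler, arXiv:2303.03641.

\bibitem{kq} M.~Khovanov and Y.~Qi, A faithful braid group action on the stable category of tricomplexes, \emph{SIGMA} 16 (2020).

\bibitem{ks} D.~Kotschick and S.~Schreieder, The Hodge ring of K\"ahler manifolds, \emph{Compos. Math.} 149 (2013).

\bibitem{ps} M.~Paulsen and S.~Schreieder, The construction problem for Hodge numbers modulo an integer, \emph{Algebra Number Theory} 13 (2019).

\bibitem{sch} S.~Schreieder, On the construction problem for Hodge numbers, \emph{Geom. Topol.} 19 (2015).

\bibitem{serre} J.-P.~Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$, \emph{Symposium internacional de topolog\'ia algebraica}, Mexico City, 1958.

\bibitem{som} A.~J.~Sommese, Quaternionic manifolds, \emph{Math. Ann.} 212 (1975).

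\bibitem{stb} J.~Stelzig, The double complex of a blow-up, \emph{Int. Math. Res. Not.} (2021).

\bibitem{st21} J.~Stelzig, On the structure of double complexes, \emph{J. Lond. Math. Soc.} 104 (2021); arXiv:1812.00865.

\bibitem{st22} J.~Stelzig, On linear combinations of cohomological invariants of compact complex manifolds, \emph{Adv. Math.} 407 (2022); arXiv:2103.08419.

\bibitem{st25} J.~Stelzig, Differential forms and invariants of complex manifolds, \emph{Complex Manifolds} (2025); arXiv:2503.05983.

\bibitem{ueno} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Mathematics 439, Springer, 1975.

\end{thebibliography}

\end{document}
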